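\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\gnp}[2]{\mathbf{G}(#1,#2)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title{A short proof for rainbow spanning trees in uniformly coloured randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
Add the edges of $\gnp{n}{C/n}$ to an $n$-vertex graph of minimum degree at least $\delta n$, and give every edge of the union an independent uniformly random colour from $[n-1]$. Katsamaktsis, Letzter and Sgueglia proved that if $C=C(\delta,d)$ is large, then any given $n$-vertex tree of maximum degree at most $d$ has a rainbow copy in this graph with high probability.

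We give a short proof of their theorem. It embeds every tree by the same random greedy process, needs no colour absorber, and is self-contained apart from Chernoff's bound.
\end{abstract}

\section{Introduction}

A \emph{randomly perturbed graph} is a union $G_0\cup\gnp{n}{p}$, where $G_0$ is a fixed graph on $[n]$ with minimum degree at least $\delta n$ and $\gnp{n}{p}$ is the binomial random graph on $[n]$. The model goes back to Bohman, Frieze and Martin~\cite{BFM}, who showed that $p=C/n$, for a large constant $C=C(\delta)$, makes the union Hamiltonian with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$.}. Krivelevich, Kwan and Sudakov~\cite{KKS} proved that the same order of $p$ suffices for any given spanning tree of bounded degree.

A graph is \emph{uniformly coloured} in a set $\cC$ if its edges receive independent uniformly random colours from $\cC$, and a subgraph is \emph{rainbow} if no colour appears on it twice. Aigner-Horev, Hefetz and Lahiri~\cite{AHL} found a rainbow copy of a given bounded-degree spanning tree in the uniformly coloured perturbed graph when $p=\omega(1/n)$ and there are $(1+\eps)n$ colours. Katsamaktsis, Letzter and Sgueglia~\cite{KLS} then obtained the following result, in which the number of colours is best possible, as is the order of $p$ when $\delta<1/2$.

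\begin{theorem}[Katsamaktsis, Letzter and Sgueglia~\cite{KLS}]\label{thm:main}
For every $\delta\in(0,1)$ and every integer $d\ge2$ there is $C>0$ with the following property. Suppose that $G_0$ is a graph on $[n]$ with minimum degree at least $\delta n$, and that $T$ is an $n$-vertex tree with maximum degree at most $d$. If $G_0\cup\gnp{n}{C/n}$ is uniformly coloured in $[n-1]$, then with high probability it has a rainbow copy of $T$.
\end{theorem}

The main difficulty is that every colour has to be used. The proof in~\cite{KLS}, which is the only one we know of, first embeds most of $T$ using the theorem of Alon, Krivelevich and Sudakov~\cite{AKS} and an extension of it to pseudorandom hosts. If $T$ has many leaves, the embedding is completed by means of a theorem on rainbow Hamilton cycles in perturbed digraphs~\cite{KLS-cycle}, itself proved by absorption. If $T$ has many bare paths, it is completed by an absorber, assembled from coloured gadgets along a template of Montgomery~\cite{Montgomery}. The recent work of Krueger and Staudinger~\cite{KS} on rainbow oriented cycles in perturbed digraphs also relies on gadgets and templates.

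Here we prove Theorem~\ref{thm:main} without any of these ingredients. We embed $T$ greedily along the random edges, and when this is not possible we use edges of $G_0$, chosen at random and \emph{with no regard to their colours}. These edges turn out to be spread, in the sense that they are unlikely to include any prescribed set. A short counting argument then shows that, for some sequence of choices, they carry exactly the missing colours.

The tools we combine are known. The way we bring a new vertex into the tree is the switching of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, also used for trees in~\cite{BHKMPP}. The passage from spread distributions to rainbow structures is due to Bell, Frieze and Marbach~\cite{BeFM} and to Han and Yuan~\cite{HY}. We follow the latter, who combine a coupling of McDiarmid~\cite{McDiarmid} with the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. We need only a weak form of that theorem, which we prove by the method of Park and Pham~\cite{PP}. Random embedding processes were used to construct spread distributions in dense graphs by Pham, Sah, Sawhney and Simkin~\cite{PSSS}, and Aigner-Horev, Hefetz, Person and Trushkin~\cite{AHPT} have applied~\cite{HY} to pseudorandom graphs coloured with the exact number of colours.

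The results of~\cite{BeFM,HY} cannot be applied to the copies of $T$ in the perturbed graph. For instance, if $T$ is a path and $G_0=K_{n/3,2n/3}$, then each copy uses $\Omega(n)$ of the $O(n)$ random edges, so every distribution on copies contains some edge with probability $\Omega(1)$. Our contribution is an embedding process which colours the random edges as it goes, so that only the edges taken from $G_0$ need to be spread.

\paragraph{Organisation.}
Sections~\ref{sec:coupling} and~\ref{sec:spread} contain one general lemma each, with its proof. We describe our strategy in Section~\ref{sec:overview}, prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and close with some remarks in Section~\ref{sec:remarks}.

\paragraph{Notation.}
We write $\cC:=[n-1]$. A \emph{coloured edge} is a pair $(e,c)\in E(K_n)\times\cC$. Given a set $\Gamma$ of coloured edges, the \emph{list} of $e$ is $\Gamma(e):=\{c:(e,c)\in\Gamma\}$. We say that $\Gamma$ \emph{contains a rainbow $T$} if the edges of some copy of $T$ in $K_n$ can be given distinct colours from their lists. The \emph{$p$-random subset} of a set includes each element independently with probability $p$. The neighbourhood of a vertex $v$ in a graph $H$ is $N_H(v)$.

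\section{McDiarmid's coupling for lists of colours}\label{sec:coupling}

It is convenient to work in a model where one edge may receive several colours. The next lemma allows this. It is a version, with unequal probabilities, of a lemma of Han and Yuan~\cite{HY}. The argument is McDiarmid's~\cite{McDiarmid}; see~\cite{FK,KLS} for other rainbow applications.

\begin{lemma}\label{lem:coupling}
Let $\Gamma$ and $\Gamma'$ be random sets of coloured edges, in each of which the lists of the edges of $K_n$ are mutually independent. Suppose that the lists of $\Gamma'$ have size at most one, and that $\PP[(e,c)\in\Gamma]\le\PP[(e,c)\in\Gamma']$ for every coloured edge $(e,c)$. Then
\[
\PP[\Gamma\text{ contains a rainbow }T]\le\PP[\Gamma'\text{ contains a rainbow }T].
\]
\end{lemma}

\begin{proof}
Take $\Gamma$ and $\Gamma'$ to be independent, and replace the lists of $\Gamma$ by those of $\Gamma'$ one edge at a time. It is enough to show that the replacement at an edge $e$ does not decrease the probability of containing a rainbow $T$. Condition on the current lists of all other edges. If they already contain a rainbow $T$, there is nothing to prove. Otherwise, let $D$ be the set of colours $c$ for which adding $(e,c)$ creates one. Then there is a rainbow $T$ exactly when the list of $e$ meets $D$, and
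\[
\PP[\Gamma(e)\cap D\ne\emptyset]\le\sum_{c\in D}\PP[(e,c)\in\Gamma]\le\sum_{c\in D}\PP[(e,c)\in\Gamma']=\PP[\Gamma'(e)\cap D\neq\emptyset].\qedhere
\]
\end{proof}

\section{Spread sets in random subsets}\label{sec:spread}

A random subset $A$ of a finite set $\Omega$ is \emph{$q$-spread} if $\PP[S\subseteq A]\le q^{|S|}$ for every $S\subseteq\Omega$. Its \emph{support} is the family of sets which it equals with positive probability. The following lemma is a weak form of the theorem in~\cite{FKNP}, which builds on work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. The proof is the minimal fragment argument of Park and Pham~\cite{PP}, which becomes very short when logarithmic factors do not matter.

\begin{lemma}\label{lem:spread}
Let $p,q\in(0,1)$ and $r\ge1$, and set $\ell:=\lfloor\log_2r\rfloor+1$. Let $A$ be a $q$-spread random subset of $\Omega$ which always has size at most $r$. Then, with probability at least $1-4\ell^2q/p$, the $p$-random subset of $\Omega$ contains a member of the support of $A$.
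\end{lemma}

\begin{proof}
Set $\sigma:=p/\ell$. We may assume that $4q\le\sigma$, as otherwise the bound is negative. Let $R_1,\dots,R_\ell$ be independent $\sigma$-random subsets of $\Omega$. Their union is a $p'$-random subset with $p'\le p$, so it suffices to prove the bound for this union.

Let $\cF_0$ be the support of $A$. For $i=1,\dots,\ell$, take the inclusion-minimal members of $\{F\setminus R_i:F\in\cF_{i-1}\}$. Put those of size at most $r/2^i$ in $\cF_i$, and the others in $\cU_i$. Write $w(\cU_i):=\sum_{S\in\cU_i}q^{|S|}$.

By induction, for every $F\in\cF_i$ the set $F\cup R_1\cup\dots\cup R_i$ contains a member of $\cF_0$. Since $r/2^\ell<1$, the only possible member of $\cF_\ell$ is the empty set, so we are done if $\cF_\ell$ has a member. Suppose it has none. Each member of $\cF_{i-1}$ contains a member of $\cF_i\cup\cU_i$, so $A$ always contains a member of $\cU_1\cup\dots\cup\cU_\ell$. As $A$ is $q$-spread, this forces $\sum_iw(\cU_i)\ge1$. By Markov's inequality, it therefore remains to show that each $w(\cU_i)$ has expectation at most $4q/\sigma$.

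Condition on $\cF_{i-1}$, and let $s$ be the least integer larger than $r/2^i$. For each $Z\subseteq\Omega$ which contains a member of $\cF_{i-1}$, fix one such member $F_Z$, and note that $|F_Z|\le r/2^{i-1}\le2s$. Consider a pair $(R,S)$ such that $S\in\cU_i$ when $R_i=R$, and put $Z:=R\cup S$. Then $F_Z$ is defined and $F_Z\setminus R\subseteq S$, so the minimality of $S$ gives $S=F_Z\setminus R\subseteq F_Z$. As $R$ and $S$ are disjoint, $(Z,S)$ determines $(R,S)$, and $\PP[R_i=R]\le\sigma^{-|S|}\,\PP[R_i=Z]$. Hence the conditional expectation of $w(\cU_i)$ is at most
\[
\sum_Z\PP[R_i=Z]\sum_{S\subseteq F_Z,\ |S|\ge s}\left(\frac q\sigma\right)^{|S|}\le2^{2s}\left(\frac q\sigma\right)^s\le\frac{4q}\sigma.\qedhere
\]
\end{proof}

\section{Overview of Theorem~\ref{thm:main}}\label{sec:overview}

By Lemma~\ref{lem:coupling}, we may replace the coloured perturbed graph by the union of two independent random sets of coloured edges: a sparse one, playing the role of $\gnp{n}{C/n}$, and a dense one, supported on $G_0$.

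We embed $T$ one vertex at a time, looking only at the sparse set. Usually it offers an edge of an unused colour from the image $u$ of the parent to an unused vertex. When it does not, and also in the last $\eps n$ steps, we use edges of $G_0$ and leave them \emph{blank}, that is, uncoloured. Early in the process $u$ has many unused neighbours in $G_0$, and we take one at random. Later we pick a random $G_0$-neighbour of $u$ whose place in the tree can be taken over by an unused vertex. There are many of these, because the early part of the tree lies in an almost uniformly random position.

At the end we assign the unused colours to the blank edges at random. The resulting set of coloured edges is $O(n^{-1-1/(d+1)})$-spread, whereas the dense set has density of order $1/n$. So Lemma~\ref{lem:spread} applies, with room to spare.

We shall use Chernoff's bound in the following form (see~\cite[Section~2.1]{JLR}).

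\begin{lemma}[Chernoff's bound]\label{lem:chernoff}
If $Z$ is a sum of independent indicator random variables and has mean $\mu$, then $\PP[|Z-\mu|\ge\mu/2]\le2\e^{-\mu/12}$.
\end{lemma}

We apply it after a standard coupling. If indicators $I_1,\dots,I_m$ always satisfy $\PP[I_k=1\mid I_1,\dots,I_{k-1}]\ge a$, then by generating them from independent uniform variables on $[0,1]$ we obtain independent indicators $J_k$ of mean $a$ with $I_k\ge J_k$ for all $k$. We then say that the $I_k$ \emph{dominate} the $J_k$. The same holds with both inequalities reversed.

\section{Embedding the tree}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\gamma:=\frac{\delta}{32d^3}\left(\frac\delta2\right)^{d+1},\qquad\eps:=\frac\gamma3,\qquad C:=\frac{2d}{\eps^2}\ln\frac1\eps,
\]
and let $n$ be large in terms of $\delta$ and $d$. Let $X_1,\dots,X_{2d}$ be $\frac{C}{2dn^2}$-random subsets of $E(K_n)\times\cC$, and let $Y$ be a $\frac1{2n}$-random subset of $E(G_0)\times\cC$, all independent. Write $X:=(X_1,\dots,X_{2d})$ and $\Gamma:=X_1\cup\dots\cup X_{2d}\cup Y$.

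A coloured edge $(e,c)$ lies in $\Gamma$ with probability at most $\frac C{n^2}$ if $e\notin E(G_0)$, and at most $\frac C{n^2}+\frac1{2n}\le\frac1n$ if $e\in E(G_0)$. For the uniformly coloured $G_0\cup\gnp{n}{C/n}$, the corresponding probabilities are $\frac C{n(n-1)}$ and $\frac1{n-1}$. By Lemma~\ref{lem:coupling}, it suffices to show that $\Gamma$ contains a rainbow $T$ with high probability.

\paragraph{The process.}
List the vertices of $T$ as $t_1,\dots,t_n$ in breadth-first order from a root $t_1$, so that all neighbours of $t_i$ have index at most $di+1$. Set $h:=\lfloor\delta n/4\rfloor$. From the first $\lfloor(h-1)/d\rfloor$ vertices, greedily choose a set $W$ whose members are at pairwise distance at least three in $T$. Each choice rules out at most $d^2+1$ vertices, so we can ensure $|W|\ge\delta n/(8d^3)$. The sets $\{w\}\cup N_T(w)$, for $w\in W$, are pairwise disjoint subsets of $\{t_1,\dots,t_h\}$.

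After step $i$ we will have an embedding $\phi$ of $T[\{t_1,\dots,t_i\}]$ in $K_n$. Every edge of its image will be either \emph{blank} or coloured. The blank edges belong to $G_0$. The other edges have distinct colours and, with these colours, belong to $X_1\cup\dots\cup X_{2d}$. A vertex of $K_n$ or a colour is \emph{free} if it does not appear on the current image. After step $h$, for $u,v\in[n]$, we call $w\in W$ a \emph{$(u,v)$-switcher} if $w$ has not been moved from its original image, and
\[
\phi(w)\in N_{G_0}(u)\qquad\text{and}\qquad\phi(N_T(w))\subseteq N_{G_0}(v).
\]

In step $1$, choose $\phi(t_1)\in[n]$ uniformly at random. In step $i\ge2$, let $u$ be the image of the parent of $t_i$, and suppose this is the $j$-th step in which $u$ plays this role. Carry out the first of the following rules that applies, making each choice uniformly at random with fresh randomness.
\begin{enumerate}[label=\rm(\alph*)]
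\item\label{rule:greedy} If $i\le(1-\eps)n$ and $X_j$ contains some $(ux,c)$ with both $x$ and $c$ free, choose one of them. Set $\phi(t_i):=x$ and give $ux$ the colour $c$.
\item\label{rule:early} If $i\le h$, choose a free vertex $x\in N_{G_0}(u)$. Set $\phi(t_i):=x$ and leave $ux$ blank.
\item\label{rule:switch} Otherwise, let $v$ be the smallest free vertex. If there are fewer than $\gamma n$ $(u,v)$-switchers, abort. If not, choose one of them, $w$, and write $x:=\phi(w)$. Delete the edges at $x$, freeing their colours, \emph{move} $w$ by setting $\phi(w):=v$, and set $\phi(t_i):=x$. The new edges, namely $ux$ and $v\phi(y)$ for $y\in N_T(w)$, are left blank.
\end{enumerate}
In~\ref{rule:early} there are at least $\delta n-h\ge\gamma n$ choices. In~\ref{rule:switch} we have $i>h$, so all neighbours of $w$ are already embedded and $w$ is not the parent of $t_i$. Thus $\phi$ remains an embedding, and the new edges lie in $G_0$ by the definition of a switcher.

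Note that a vertex of $K_n$ which is not free never becomes free again. Moreover, only vertices of $W$ are moved, and the vertex that replaces one of them is not in $W$. So each vertex of $K_n$ is the image of at most two vertices of $T$ during the process, and plays the role of $u$ at most $2d$ times. In particular, $X_j$ is always defined.

\begin{claim}\label{claim:finish}
With high probability, the process does not abort.
\end{claim}

\begin{proof}
We reveal $X$ only as the process inspects it. Consider a step $i$ with $2\le i\le(1-\eps)n$, and condition on everything before it. There are at least $\eps n$ free vertices and at least $\eps n$ free colours. For $x$ free, no pair $(ux,c)$ has yet been tested for membership of $X_j$: the earlier steps at $u$ used smaller values of $j$, and there was no earlier step at $x$. So rule~\ref{rule:greedy} fails to apply with probability at most
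\begin{equation}\label{eq:fail}
\left(1-\frac C{2dn^2}\right)^{\eps^2n^2}\le\exp\left(-\frac{C\eps^2}{2d}\right)=\eps.
\end{equation}
By symmetry, given that it does apply, $\phi(t_i)$ is uniformly distributed over the free vertices.

By~\eqref{eq:fail}, the number of steps $i\le(1-\eps)n$ which use~\ref{rule:early} or~\ref{rule:switch} is dominated by a binomial variable with parameters $n$ and $\eps$. There are only $\lceil\eps n\rceil$ later steps, so by Chernoff's bound, with high probability at most $3\eps n=\gamma n$ vertices are ever moved.

Next, for $i\le h$ and any $U\subseteq[n]$ of size at least $\delta n$, the conditional probability that step $i$ puts $t_i$ in $U$ is at least $(1-\eps)(\delta n-h)/n\ge\delta/2$. Fix $u,v\in[n]$. Give each $w\in W$ the target set $N_{G_0}(u)$, and give each of its neighbours in $T$ the target set $N_{G_0}(v)$. The indicators of these vertices being put in their target sets dominate independent indicators of mean $\delta/2$. Since the sets $\{w\}\cup N_T(w)$ are disjoint and have size at most $d+1$, the number of $(u,v)$-switchers just after step $h$ dominates a sum of independent indicators with total mean at least $(\delta/2)^{d+1}|W|\ge4\gamma n$. By Chernoff's bound and a union bound, with high probability this number is at least $2\gamma n$ for all $u,v\in[n]$.

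A switcher remains a switcher until it is itself moved. So, with high probability, every pair $(u,v)$ has at least $\gamma n$ switchers at all times after step $h$.
\end{proof}

If the process finishes, let $B$ be the set of blank edges in the final copy of $T$. Write $K:=2^{5d}\cdot2d/\gamma$.

\begin{claim}\label{claim:spread}
For every outcome of $X$ and every set $S$ of $s\ge1$ edges of $K_n$,
\[
\PP[\text{the process finishes and }S\subseteq B\mid X]\le\left(Kn^{-1/(d+1)}\right)^s.
\]
\end{claim}

\begin{proof}
As $B$ lies in a copy of $T$, we may assume that $S$ has maximum degree at most $d$. Call a step \emph{relevant} if it uses~\ref{rule:early} or~\ref{rule:switch}, and its vertex $u$, or its vertex $v$ in case~\ref{rule:switch}, lies on an edge of $S$. This is decided before the random choice of that step is made. Every vertex plays the role of $u$ at most $2d$ times and that of $v$ at most once, so there are at most $2s(2d+1)\le5ds$ relevant steps.

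Call a step a \emph{hit} if it creates a blank edge belonging to $S$. All blank edges created in a step contain $u$ or $v$, so every hit is relevant. A relevant step that does not abort has at least $\gamma n$ equally likely options. These create pairwise disjoint sets of edges, because the sets $\{w\}\cup N_T(w)$ are disjoint. At most $2d$ edges of $S$ contain $u$ or $v$, so, given the past, the step is a hit with probability at most $2d/(\gamma n)$.

A step creates at most $d+1$ edges, so $S\subseteq B$ requires at least $k:=\lceil s/(d+1)\rceil$ hits. A union bound over the positions of $k$ hits in the sequence of relevant steps bounds the probability of this by
\[
\binom{5ds}{k}\left(\frac{2d}{\gamma n}\right)^k\le2^{5ds}\left(\frac{2d}{\gamma n}\right)^{s/(d+1)}\le\left(Kn^{-1/(d+1)}\right)^s.\qedhere
\]
\end{proof}

\paragraph{Colouring the blank edges.}
By Claim~\ref{claim:finish} and Markov's inequality, with high probability $X$ is such that $\PP[\text{the process finishes}\mid X]\ge1/2$. Fix such an $X$, and run the process conditioned on finishing. As $T$ has $|\cC|$ edges, exactly $m:=|B|$ colours are free at the end. Also $m\ge\eps n$, since for every $i>(1-\eps)n$ the edge from $t_i$ to its parent is blank. Choose a uniformly random bijection $\chi$ from $B$ to the free colours, and set
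\[
A:=\{(e,\chi(e)):e\in B\}\subseteq E(G_0)\times\cC.
\]
By construction, every member of the support of $A$, together with $X_1\cup\dots\cup X_{2d}$, contains a rainbow $T$.

We check that $A$ is spread. Consider a set of $s\ge1$ coloured edges. It can lie in $A$ only if its underlying edges are distinct and belong to $B$. Given a run of the process for which this holds, $\chi$ gives them the prescribed colours with probability at most
\[
\frac1{m(m-1)\cdots(m-s+1)}\le(m!)^{-s/m}\le\left(\frac\e m\right)^s\le\left(\frac\e{\eps n}\right)^s.
\]
Conditioning on finishing at most doubles the bound in Claim~\ref{claim:spread}. Hence $A$ is $q$-spread for
\[
q:=\frac{2\e K}{\eps}\,n^{-1-1/(d+1)}.
\]
Since $Y$ is independent of $X$, we can apply Lemma~\ref{lem:spread} with $\Omega=E(G_0)\times\cC$, $r=n$ and $p=1/(2n)$. It shows that $Y$ contains a member of the support of $A$ with probability $1-O(n^{-1/(d+1)}\log^2n)$. Thus $\Gamma$ contains a rainbow $T$ with high probability.
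\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The last step of the proof has a polynomial amount of slack, so most edges of $G_0$ are not needed. Indeed, Theorem~\ref{thm:main} remains true if each edge of $G_0$ is kept independently with probability $\rho:=n^{-1/(d+1)}\log^3n$ before the random edges are added. One only has to take $Y$ to be a $\frac\rho{2n}$-random subset: Lemma~\ref{lem:coupling} still applies, and the failure probability in the last step becomes $O(1/\log n)$.

Katsamaktsis, Letzter and Sgueglia~\cite{KLS} asked whether rainbow copies of all spanning trees of maximum degree at most $d$ appear simultaneously, as they do in the uncoloured setting~\cite{BHKMPP}. Our argument does not answer this, since the process depends on $T$ and our bound on the failure probability is too weak for a union bound over all trees.

\end{document}
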